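\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\title{Universal geometric coefficients in infinite mutation-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether every exchange matrix has universal geometric coefficients over the integers, and the known examples are of finite mutation-type.
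We prove that every exchange matrix has them after one $2\times2$ diagonal block is adjoined, and that every quiver with three vertices has them as it stands.
We also find the first exchange matrices that have no cone basis, and we determine exactly which connected quivers of infinite mutation-type have one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fomin and Zelevinsky constructed universal coefficients in finite type \cite[Section~12]{ca4}.
Reading \cite{universal} defined universal geometric coefficients for an arbitrary exchange matrix $B$ and showed that they are the same thing as a basis for a ``mutation-linear'' structure attached to $B$.
Over a field, a basis exists by Zorn's lemma.
Over $\Z$, the setting of the usual cluster algebras of geometric type, existence was left open in \cite{universal}.
It has been established in rank $2$ and finite type \cite{universal}, for some surfaces and orbifolds \cite{unisurface,unitorus,unisphere,Copher,Viel}, and in affine type by Reading and Stella \cite{RS}.
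All of these matrices are of finite mutation-type.
The constructions produce \newword{cone bases}, meaning that the basis is assembled from bases of the cones of the mutation fan.
No exchange matrix without a cone basis was known \cite[Section~1.2]{dominance}.

In this paper, we go beyond finite mutation-type.
We first show that the existence question has a positive answer stably.
An exchange matrix has universal geometric coefficients over $\Z$ as soon as it has two diagonal blocks of infinite type (Theorem~\ref{stable}).
In particular, $B\oplus\begin{bsmallmatrix*}[r]0&2\\-2&0\end{bsmallmatrix*}$ has them for \emph{every} $B$.
We then answer the question for every skew-symmetric $3\times3$ matrix (Theorem~\ref{rank3}).
Finally, we show that the method of cone bases stops almost exactly at finite mutation-type.
A connected quiver of infinite mutation-type has a cone basis over $\Z$ or $\Q$ if and only if it has three vertices and is not mutation-equivalent to an acyclic quiver (Theorem~\ref{cone}).
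We do not settle the existence question in full.
For irreducible matrices of infinite mutation-type, we prove existence only in the skew-symmetric $3\times3$ case.

The main work is in wild acyclic type.
In affine type, the difficulty lies in a single imaginary wall \cite{RS}.
In wild type of rank $3$, the wall is replaced by a three-dimensional region crossed by two Cantor-like families of planes.
The key fact is that the two families cross without interacting.
As a result, there are coherent linear relations among cones that do not touch each other.
These relations rule out a cone basis, but they are governed by the cycles of a graph, and a spanning tree of the graph yields a basis.

The geometry behind this argument is the picture of the canonical decomposition drawn by Derksen and Weyman \cite{DW}, and the Cantor set is the set of accumulation points of real Schur roots studied by Paquette \cite{Paquette}.
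Sign recursions like the one we use for cyclic quivers appear in work of Akagi and Chen \cite{AC} and of Burcroff and Neville \cite{BN}.

We begin with background, and then treat direct sums, cyclic quivers, acyclic quivers, and cone bases, in that order.

\section{Mutation-linear algebra over the integers}\label{back sec}
Let $B$ be an $n\times n$ exchange matrix.
Mutation assigns a matrix $B_t$ to each vertex $t$ of the $n$-regular tree, and we call these vertices \newword{seeds}.
A vector $v\in\R^n$, adjoined to $B$ as a coefficient row, has coordinates $v_{1;t},\ldots,v_{n;t}$ at each seed.
Mutation in direction $k$ acts on them by
\begin{equation}\label{mut}
v'_k=-v_k,\qquad v'_j=v_j+[v_k]_+[b_{kj}]_+-[-v_k]_+[-b_{kj}]_+\quad(j\ne k),
\end{equation}
where $[a]_+=\max(a,0)$.
Let $\HH_B$ be the group of functions generated by all $v\mapsto[\pm v_{k;t}]_+$.

Let $R$ be $\Z$ or a subfield of $\R$.
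A finite expression $\sum c_iv_i$ is a \newword{$B$-coherent linear relation} if $\sum c_ih(v_i)=0$ for all $h\in\HH_B$.
A \newword{basis for $R^B$} is a family in $R^n$ that is independent and spanning when only coherent relations with coefficients in $R$ are allowed.
The coefficient rows of an extension of $B$ are universal over $R$ if and only if they form a basis for $R^B$ \cite[Theorem~4.4]{universal}.

For $v\in\Z^n$, let $\ev(v)\in\Hom(\HH_B,\Z)$ be evaluation at $v$, and let $M_B$ be the group generated by these evaluations.
Thus a basis for $\Z^B$ is a family of integer vectors whose evaluations form a basis of $M_B$.
The group $M_B$ and its subgroups are free, because countable subgroups of $\Z^{\mathbb N}$ are free \cite{Specker}.
The difficulty is to find a basis that consists of evaluations.

A \newword{$B$-cone} is the closure of a class of vectors whose coordinates have the same signs at every seed.
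The $B$-cones and their faces form the mutation fan, which is a complete fan.
A set lies in a $B$-cone if and only if each $v_{k;t}$ has weakly constant sign on it, and every function in $\HH_B$ is linear on every $B$-cone \cite[Section~5]{universal}.
Sign-coherence of $\mathbf c$-vectors \cite{GHKK} says that each of the sets $C_t^\pm=\{v:\pm v_{k;t}\ge0\text{ for all }k\}$ lies in a $B$-cone.
A basis is a \newword{cone basis} if, for each $B$-cone $C$, every vector in $R^n\cap C$ is an $R$-linear combination of basis vectors lying in $C$.
The existence of a basis or of a cone basis is invariant under mutation.

We will often use the fact that a nonempty open cone in $\R^n$ contains a basis of $\Z^n$.
To see this, extend a primitive vector $w$ of the cone to a basis and add large multiples of $w$ to the other basis vectors.
Similarly, if the kernel of a primitive integer linear function meets the open cone, then the function takes the value $1$ at some integer point of the cone.

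\begin{lemma}\label{rank2}
Suppose $|b_{ij}b_{ji}|\ge4$ in $B_t$, and write $\pi(v)=(v_{i;t},v_{j;t})$.
There exist a closed cone $K\subset\R^2$, integer vectors $g_m$, and functions $\phi_m\in\HH_B$, for $m\in\Z$, with the following properties.
\begin{enumerate}
\item The vectors $g_m$ and $g_{m+1}$ lie in a common $B$-cone, and $\phi_m(g_l)=\delta_{ml}$.
\item At most two of the numbers $\phi_m(v)$ are nonzero. The vector $\pi(v)-\sum_m\phi_m(v)\pi(g_m)$ equals $\pi(v)$ if $\pi(v)\in K$ and is zero otherwise.
\item If $b_{ij}=-b_{ji}=\lambda+\lambda^{-1}$ with $\lambda\ge1$, then $K$ consists of the pairs $(x,y)$ with $x\ge0$ and $\lambda^{-1}x\le-y\le\lambda x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(t_m)$ be the seeds on the path through $t$ with edge labels $i$ and $j$.
Write $\{i,j\}=\{k,l\}$, where $l$ labels the edge from $t_{m-1}$ to $t_m$, and let $g_m$ have coordinate vector $e_k$ at these two seeds.
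Then $g_m,g_{m+1}\in C^+_{t_m}$.
Along the path, $\pi(v)$ mutates as in rank $2$.
By \cite[Section~9]{universal}, the $\pi(g_m)$ span distinct consecutive rays of a fan that covers everything except the nonzero points of a closed cone $K$, given by (3) in the skew-symmetric case.
At one of $t_{m-1}$ and $t_m$ we have $b_{lk}>0$, and we let $\phi_m$ be $[v_k]_+$ at that seed.
By \eqref{mut}, $\phi_m(v)$ is the coefficient of $\pi(g_m)$ when $\pi(v)$ lies in one of the two maximal cones containing $\pi(g_m)$, and is zero otherwise.
\end{proof}

\section{Universal geometric coefficients for direct sums}
If $B=B_1\oplus B_2$ is block-diagonal, then $M_B=M_{B_1}\oplus M_{B_2}$ and $\ev(v,w)=\ev(v)+\ev(w)$.
Thus bases for the blocks combine to give a basis for $\Z^B$.
The following theorem makes no assumption about bases for the blocks.

\begin{theorem}\label{stable}
Suppose $B_1$ and $B_2$ are exchange matrices, neither of finite type.
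Then $B_1\oplus B_2$ has universal geometric coefficients over $\Z$.
Consequently, so does $B\oplus\begin{bsmallmatrix*}[r]0&2\\-2&0\end{bsmallmatrix*}$ for every exchange matrix $B$.
\end{theorem}
\begin{proof}
By \cite[Theorem~1.8]{ca2}, Lemma~\ref{rank2} applies to each $B_\ep$ for $\ep=1,2$.
Write $g^\ep_m$ and $\phi^\ep_m$ for the resulting vectors and functions, keeping only those with $m\ge1$.
Let $N_\ep$ be the subgroup of $M_{B_\ep}$ that annihilates every $\phi_m^\ep$.
Then
\[M_{B_\ep}=N_\ep\oplus\bigoplus_{m\ge1}\Z\ev(g_m^\ep).\]
Choose bases of the free groups $N_1$ and $N_2$ and list all their elements in one sequence.
We treat the elements in order.

Suppose the next element $x$ is in $N_1$.
(The other case is symmetric.)
Repeating vectors and inserting zero vectors as needed, write $x=\sum_{j=0}^r(-1)^j\ev(v_j)$ with $r\ge1$.
Choose $l$ larger than every index $m$ reserved so far and larger than every $m$ such that some $\phi^1_m(v_j)$ is nonzero.
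Reserve the vectors $h_j=g^2_{l+j}$ for $1\le j\le r$, set $h_0=h_{r+1}=0$, and define
\[b_j=(v_j,\,h_j+h_{j+1})\qquad(0\le j\le r).\]
Since $h_j$ and $h_{j+1}$ lie in a common cone, for $0\le k\le r$ we have
\begin{equation}\label{telescope}
\sum_{j=0}^k(-1)^j\ev(b_j)=(-1)^k\ev(h_{k+1})+\sum_{j=0}^k(-1)^j\ev(v_j).
\end{equation}
For $k=r$, this is $x$.

Take all the vectors $b_j$ from all steps, together with the $g_m^\ep$ that are never reserved.
Replacing the $\ev(b_j)$ of each step by the sums \eqref{telescope} is invertible over $\Z$.
The resulting family consists of a basis of $N_1\oplus N_2$ and, for each pair $(\ep,m)$, one more element.
Modulo $N_1\oplus N_2$, that element is $\pm\ev(g^\ep_m)$ plus a combination of elements $\ev(g^{\ep'}_{m'})$ with $m'<m$.
By triangularity, the family is a basis of $M_{B_1\oplus B_2}$.

The last assertion follows unless $B$ is of finite type.
In that case, both blocks have bases by \cite[Section~9 and Theorem~10.12]{universal}.
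\end{proof}

\section{Universal geometric coefficients in cluster-cyclic type}\label{cyc sec}
In this section, $B$ is skew-symmetric, $3\times3$, and \newword{cluster-cyclic}, meaning that no $B_t$ is acyclic.
Then every off-diagonal entry of every $B_t$ has absolute value at least $2$ \cite{BBH}.
At each seed, define $\lambda_{ij}\ge1$ by $\lambda_{ij}+\lambda_{ij}^{-1}=|b_{ij}|$.
A seed has \newword{cyclic order} $(i,j,k)$ if $b_{ij},b_{jk},b_{ki}>0$.
Mutation in direction $k$ reverses the cyclic order.
It negates $v_k$, and it adds $b_{ki}v_k$ to $v_i$ if $v_k\ge0$ and adds $b_{jk}v_k$ to $v_j$ if $v_k\le0$.

A \newword{line} is a maximal path $x$ of seeds whose edges avoid some label $k$.
At a seed of $x$ with cyclic order $(i,j,k)$, define
\[G_x=\{v:v_i\ge0,\ \lambda_{ij}^{-1}v_i\le-v_j\le\lambda_{ij}v_i\}.\]
By the rule just stated, neither $G_x$ nor the function $v_k$ on $G_x$ depends on the seed of $x$.
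Let $G_x^\pm$ be the part of $G_x$ where $\pm v_k\ge0$, and let $e_x$ be the vector with coordinate vector $e_k$ along $x$.
If $b_{ij}=2$, then $G_x^+\cap G_x^-$ is a ray, and we let $U_x$ consist of its primitive vector.
Otherwise, we let $U_x$ consist of two vectors in $G_x^+\cap G_x^-$ whose coordinates at some seed of $x$ form a basis of the lattice $\{v_k=0\}$.

\begin{theorem}\label{cyclic}
The vectors $e_x$ and $-e_x$ and the vectors in $U_x$, over all lines $x$, form a cone basis for $\Z^B$ and for $\Q^B$.
\end{theorem}

Here $-e_x$ means the vector with coordinate vector $-e_k$ along $x$.
If $t$ has cyclic order $(i,j,k)$, say that $v$ is \newword{outgoing at $(t,k)$} if its coordinates at $t$ satisfy
\[v_i\le0\le v_j\qquad\text{and}\qquad-v_j/\lambda_{jk}\le v_k\le-v_i/\lambda_{ki}.\]
It is \newword{strictly} outgoing if all four inequalities are strict.

\begin{lemma}\label{outgoing}
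Suppose $v\in G_x$ and $t$ is a seed not on $x$.
Let $l$ be the last label on the path from $x$ to $t$.
Then $v$ is outgoing at $(t,l)$, and strictly so unless $v$ is a nonnegative multiple of $e_x$ or $-e_x$.
\end{lemma}
\begin{proof}
We use induction on the length of the path.
Changing the signs of $B$ and $v$ preserves the definitions, so we need only check half of the cases.

For the first step, start on $x$ with cyclic order $(i,j,k)$ and $v_k\ge0$.
After mutation at $k$, the cyclic order is $(j,i,k)$, and
\[v_j'=v_j\le0,\qquad v_k'=-v_k\le0,\qquad v_i'=v_i+b_{ki}v_k\ge\lambda_{ki}v_k.\]
Thus $v$ is outgoing, strictly if $v_i>0>v_j$.

For a later step, suppose $v$ is outgoing at $(t,k)$ and mutate at $j$.
The cyclic order becomes $(i,k,j)$, and
\[v_i'=v_i\le0,\qquad v_j'=-v_j\le0,\qquad v_k'=v_k+b_{jk}v_j\ge\lambda_{jk}v_j.\]
Thus $v$ is again outgoing, and strictness is preserved.
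\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Lemma~\ref{outgoing} determines, weakly, the sign of every coordinate at every seed of a vector in $G_x^+$ or $G_x^-$.
Thus each of these two sets lies in a $B$-cone.

We first prove spanning.
Given $v\in\Z^3$, choose a seed $t$ minimizing $\sum_k|v_{k;t}|$.
If $v\in C_t^\pm$, then $v$ is a nonnegative integer combination of the vectors $\pm e_x$ for the three lines through $t$.
Otherwise, possibly after mutating at a zero coordinate, we have cyclic order $(i,j,k)$ and $v_i>0>v_j$.
If $-v_j>\lambda_{ij}v_i$, then mutation at $i$ decreases $|v_j|$ and preserves $|v_i|$ and $|v_k|$.
Symmetrically, mutation at $j$ decreases the sum if $-v_j<\lambda_{ij}^{-1}v_i$.
Therefore $v\in G_x$ for a line $x$.
Then $v$ is $|v_k|(\pm e_x)$ plus an integer combination of $U_x$, and all of these vectors lie in $G_x^\pm$.

In both cases, the expression for $v$ is coherent.
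Moreover, each vector $b$ occurring in it has $v-\delta b$ in the same set $C_t^\pm$ or $G_x^\pm$ for small $\delta>0$.
(When $b_{ij}>2$, this uses the irrationality of $\lambda_{ij}$.)
Since $B$-cones intersect in faces, $b$ lies in every $B$-cone containing $v$.
This is the condition for a cone basis.

Now consider a coherent relation among the listed vectors.
A strictly outgoing vector violates the inequalities defining $G_y$ for all three lines $y$ through the seed.
Thus a vector of $G_x$ that is not a multiple of $\pm e_x$ lies in no other $G_y$.
Apply Lemma~\ref{rank2} at a seed of $x$.
The function in part (2) respects coherent relations, and it vanishes on all listed vectors except those in $U_x$, where its values are linearly independent.
So the coefficients on $U_x$ are zero.

Finally, fix a line $x$ avoiding $k$.
At each seed of $x$, with cyclic order $(i,j,k)$, call the edge labeled $j$ the forward edge.
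This orients $x$ consistently.
For $v\in G_y$ with $y\ne x$, Lemma~\ref{outgoing} gives $v_{k;t}\ge0$ when $t$ is far forward on $x$ and $v_{k;t}\le0$ when $t$ is far backward.
Thus $[v_{k;t}]_+$, for $t$ far backward, is $1$ on $e_x$ and vanishes on the other vectors in the relation.
Similarly, $[-v_{k;t}]_+$ for $t$ far forward isolates $-e_x$.
The relation is therefore trivial.
\end{proof}

\section{Real Schur roots in wild acyclic type}\label{wild sec}
Let $B$ be skew-symmetric and let $Q$ be the quiver with $[b_{ji}]_+$ arrows from $i$ to $j$.
Representations are finite-dimensional over $\mathbb C$.
For a representation $E$, let $P(E)$ be the convex hull of the dimension vectors of its subrepresentations, and define
\[f_E(v)=\max_{U\subseteq E}\,(-v\cdot\udim U).\]
Given a linear function $\theta$, the subrepresentations maximizing $\theta$ have a least member $U^-$ and a greatest member $U^+$.
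The quotient $U^+/U^-$ is $\theta$-semistable and $\Hom(U^\pm,E/U^\pm)=0$ \cite[Section~3]{BKT}.
In particular, each vertex of $P(E)$ comes from a unique subrepresentation.

By \cite[Theorem~5.1]{DWZ}, the $F$-polynomial of a cluster variable is the generating function for Euler characteristics of the Grassmannians of subrepresentations of a module $E$ over a Jacobian algebra of $Q$.
When $Q$ is acyclic, the nonzero modules that occur are exactly the \newword{exceptional} (indecomposable and rigid) representations \cite{CK}.

\begin{proposition}\label{Fpoly}
The group $\HH_B$ is generated by the integer linear functions and the functions $f_E$ for the modules $E$ associated to cluster variables.
\end{proposition}
\begin{proof}
Evaluate at $y_j=u^{v_j}$ in the tropical semifield.
The $F$-polynomial of $E$ becomes $u^{-f_E(v)}$, because its Newton polytope is $P(E)$.
Write $f_{k;t}$ for the function coming from the $k$th cluster variable at $t$.
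By \cite[Proposition~3.13]{ca4}, $v_{k;t}$ is a linear function plus an integer combination of the $f_{i;t}$.
If $t'$ is the neighbor of $t$ in direction $k$, then \cite[Proposition~5.1]{ca4} says that $f_{k;t'}-[-v_{k;t}]_+$ has the same form.
Both inclusions follow, using induction on the distance from the initial seed.
\end{proof}

For the rest of this section and in the next, $Q$ is connected and acyclic, has three vertices, and is of neither finite nor affine type.
Write $\br{\cdot\,,\cdot}$ for the Euler form, $q(\alpha)=\br{\alpha,\alpha}$, and $(\alpha,\beta)=\br{\alpha,\beta}+\br{\beta,\alpha}$.
We abbreviate $\br{\alpha,\udim U}$ by $\br{\alpha,U}$.
We identify a coefficient row $v$ with the vector $\alpha$ satisfying $-v\cdot d=\br{\alpha,d}$ for all $d$.
This identification preserves $\Z^3$, and it gives $f_E(\alpha)=\max_{U\subseteq E}\br{\alpha,U}$.

We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$ between general representations.
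A \newword{Schur root} is a dimension vector whose general representation is indecomposable.
The real Schur roots are the dimension vectors of exceptional representations and have $q=1$.
The others have $q\le0$.
We use the following standard facts.
\begin{enumerate}
\item[(R1)] A general representation is a direct sum of general representations of Schur roots. If $\ext(\alpha,\beta)=\ext(\beta,\alpha)=0$, then a general representation of dimension $\alpha+\beta$ is a direct sum of representations of dimensions $\alpha$ and $\beta$ \cite{Kac}.
\item[(R2)] If $E$ is rigid and $\alpha\ge0$, then $\hom(\alpha,E)=f_E(\alpha)$ \cite[Theorem~5.4]{Sch92}.
\item[(R3)] If $\alpha,\beta$ are Schur roots and $\ext(\alpha,\beta)=0$, then $\hom(\beta,\alpha)=0$ or $\ext(\beta,\alpha)=0$ \cite[Theorem~4.1]{Sch92}.
\item[(R4)] If $X$ is exceptional, then each of the perpendicular categories $X^\perp$ and ${}^\perp X$ is equivalent to the category of representations of an acyclic quiver with two vertices \cite{Sch91}.
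\item[(R5)] If $E$ is rigid, $U\subseteq E$, and $\Hom(U,E/U)=0$, then $U$ and $E/U$ are rigid. (This follows from the long exact sequences, since $\Ext^2=0$.)
\end{enumerate}

The Coxeter transformation $\Phi$ is defined by $\br{\alpha,\beta}=-\br{\beta,\Phi\alpha}$.
If $p_1,p_2,p_3$ are the arrow multiplicities, then $C=p_1^2+p_2^2+p_3^2+p_1p_2p_3$ is greater than $4$.
The symmetric form has determinant $2(4-C)$, so its signature is $(2,1)$.
The characteristic polynomial of $\Phi$ is $(T+1)(T^2-(C-2)T+1)$, so its eigenvalues are $\rho,\rho^{-1},-1$, with $\rho>1$ irrational.
Write $(a,b,c)$ for coordinates with respect to corresponding eigenvectors $\xi^+,\xi^-,\zeta$.
After scaling the eigenvectors,
\begin{equation}\label{forms}
q(a,b,c)=c^2-ab,\qquad\bigl\langle(a,b,c),(a',b',c')\bigr\rangle=\frac{ba'-\rho ab'}{\rho-1}+cc'.
\end{equation}
Since $Q$ is of indefinite type, some positive vector $\omega$ has $(\omega,\alpha)<0$ for all nonzero $\alpha\ge0$.
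Thus the vectors $\alpha\ge0$ with $q(\alpha)\le0$ lie in one half of the cone $q\le0$.
We choose signs so that this is the half where $a,b\ge0$.
The boundary of that half, which we call the \newword{conic}, consists of the rays through $\xi^\pm$ and through
\[\xi_\ep(s)=(e^s,e^{-s},\ep)\qquad(s\in\R,\ \ep=\pm1).\]
Setting $L=\log\rho$, we have $\Phi\xi_\ep(s)=\xi_{-\ep}(s+L)$.

Suppose $\alpha$ is a nonzero integer vector with $\Phi^m\alpha\ge0$ for all $m\in\Z$, for example a regular dimension vector.
Then $a,b>0$.
Indeed, letting $m\to\pm\infty$ gives $a,b\ge0$.
If one of them vanishes, then both do by Galois conjugation, and then $\Phi\alpha=-\alpha$, which is impossible.

Define the closed convex cone
\[\Omega=\{\alpha:q(\alpha)\le0\text{ and }\Phi^m\alpha\ge0\text{ for all }m\in\Z\}.\]
It contains every imaginary Schur root.
For $\alpha\in\Omega$, we have $\br{\alpha,U}\le0$ if $U$ is preprojective and $\br{\alpha,U}\ge0$ if $U$ is preinjective.

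Let $\LL$ be the set of dimension vectors of regular exceptional representations, which is nonempty by \cite{Ringel}.
Let $\Lambda$ be the set of accumulation rays of real Schur roots.
It lies on the conic.
The preprojective and preinjective roots accumulate only at $\xi^\pm$, so $\Lambda$ is also the set of accumulation rays of $\LL$, and $\Lambda\subseteq\Omega$.
For $x\in\LL$, let $V_x$ be the closed arc of the conic on which $(\,\cdot\,,x)\ge0$.

\begin{lemma}\label{star}
Let $x\in\LL$.
\begin{enumerate}
\item There is a dimension vector $u\in\Omega$ with $q(u)<0$ and $\ext(u,x)=\ext(x,u)=0$.
\item The arc $V_x$ contains two rays of $\Lambda$ and a ray not in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be exceptional of dimension $x$.
By \eqref{forms}, the plane $\br{x,\cdot\,}=0$ separates $\xi^+$ from $\xi^-$, so it contains vectors with $q<0$.
Thus the quiver of $X^\perp$ has at least three arrows.
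The nonnegative vectors in the plane with $q<0$ form an open two-dimensional cone $D$.
The integer points of $D$ are Schur roots, and its two boundary rays are limits of real Schur roots of $X^\perp$.

For $y$ in the plane, set $e=[-\br{y,x}]_+$ and $u(y)=y+ex$.
Then $q(u(y))=q(y)$ and $(u(y),x)=|\br{y,x}|$.
If $y$ is a Schur root of $X^\perp$, then $\ext(y,x)=e$ by (R3).
For general $Y$ of dimension $y$, the universal extension $0\to X^e\to\widetilde Y\to Y\to0$ has $\Ext^1(\widetilde Y,X)=\Ext^1(X,\widetilde Y)=0$.
If $y\in D$, then $Y$ and $\widetilde Y$ are regular, which proves (1).
If $Y$ is exceptional, then $\widetilde Y$ is rigid with $q=1$, hence exceptional.
So $u$ takes the boundary rays of $D$ to two rays in $\Lambda\cap V_x$.

The set $\{u(y)+sx:y\in D,\ s>0\}$ is open and does not contain $x$.
By (R1), each rational point in it has a multiple whose general representation has $X$ as a summand.
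Therefore it contains no real Schur root, and hence no ray of $\Lambda$.
For fixed $y\in D$, the function $q(u(y)+sx)$ vanishes for some $s>0$, giving a ray of $V_x$ not in $\Lambda$.
\end{proof}

If distinct roots $x\in\LL$ tend to a ray of the conic, then the arcs $V_x$ shrink to that ray.
Thus Lemma~\ref{star} implies that \emph{$\Lambda$ has no isolated points and is nowhere dense in the conic}.
Since $\Lambda$ is $\Phi$-invariant, it meets both arcs between $\xi^+$ and $\xi^-$.
Consequently the interior $\Omega^\circ$ contains every $(a,b,0)$ with $a,b>0$.

Let $M_\Omega$ be the subgroup of $M_B$ generated by $\ev(\Omega\cap\Z^3)$.
Let $\mathcal T$ consist of the preprojective and preinjective roots and the vectors $-\udim P_i$, where the $P_i$ are the indecomposable projectives.

\begin{proposition}\label{split}
$M_B=M_\Omega\oplus\bigoplus_{x\in\mathcal T}\Z\ev(x)$.
\end{proposition}
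\begin{proof}
Working through the vertices in an acyclic order, write $\alpha\in\Z^3$ as $\alpha_+-\sum m_i\udim P_i$, with $\alpha_+\ge0$, $m_i\ge0$, and $m_i=0$ on the support $J$ of $\alpha_+$.
Let $E$ be exceptional, and let $E_J$ be its largest subrepresentation supported on $J$, which is rigid by (R5).
By (R2),
\[\hom(\alpha_+,E)=f_E(\alpha_+)\ge f_E(\alpha)\ge f_{E_J}(\alpha_+)=\hom(\alpha_+,E_J)=\hom(\alpha_+,E).\]
Thus $f_E(\alpha)=\hom(\alpha_+,E)$.
By (R1) and Proposition~\ref{Fpoly}, $M_B$ is generated by the evaluations at Schur roots and at the $-\udim P_i$.
For $x\in\LL$, take $u$ as in Lemma~\ref{star}.
Then $Nu+x\in\Omega$ for large $N$, so $\ev(x)=\ev(Nu+x)-\ev(Nu)$ is in $M_\Omega$.

It remains to find functions in $\HH_B$ that vanish on $\Omega$ and are dual to $\mathcal T$.
For $-\udim P_i$, take $m_i$.
It is in $\HH_B$ because the coordinates of $\alpha_+$ are the $f_I(\alpha)$ for the indecomposable injectives $I$.
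For indecomposable preprojective or preinjective $Z$, let $Z'\to Z$ be minimal right almost split, and take $f_Z-f_{Z'}+f_{\tau Z}$.
This function gives the multiplicity of $Z$ in a general representation of dimension $\alpha_+$.
It vanishes on $\Omega$, where $f_E=0$ for preprojective $E$ and $f_E=\br{\,\cdot\,,E}$ for preinjective $E$.
\end{proof}

The next proposition says that the walls crossing $\Omega$ do not interact.

\begin{proposition}\label{hinge}
The restriction of $\HH_B$ to $\Omega$ is generated by the integer linear functions and the functions $[\br{\,\cdot\,,\beta}]_+$ for $\beta\in\LL$.
\end{proposition}
\begin{proof}
Suppose $S$ is exceptional, $\alpha\in\Omega^\circ$, and $\br{\alpha,S}=0$.
We claim that $S$ is stable for $\br{\alpha,\cdot\,}$.
Let $\sigma_1,\sigma_2$ be the dimension vectors of the simple objects of ${}^\perp S$.
Since $q(\alpha)<0$ and $\alpha\ge0$, the vector $\alpha$ is a strictly positive combination of $\sigma_1$ and $\sigma_2$.
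For $U\subseteq S$, we have $\br{\sigma_i,U}\le0$.
If equality holds for both $i$, then $\udim U$ is proportional to the primitive vector $\udim S$, so $U$ is $0$ or $S$.
This proves the claim.

Now let $E$ be exceptional.
Given an edge of $P(E)$, choose a generic linear function $\theta$ maximized on that edge.
The endpoints of the edge correspond to $U^-\subset U^+$, and $U^+/U^-$ is rigid by two applications of (R5).
Its $\theta$-stable factors have dimension vectors parallel to the edge.
They are therefore bricks with $q>0$, so they are exceptional.

Fix $\alpha\in\Omega^\circ$, and suppose the face of $P(E)$ maximizing $\br{\alpha,\cdot\,}$ is a polygon.
Let $U^-\subset U^+$ be its least and greatest subrepresentations.
Each of the two boundary paths from $U^-$ to $U^+$ refines to a filtration of $U^+/U^-$ by exceptional representations $S$ with $\br{\alpha,S}=0$.
By the claim, both are Jordan--H\"older filtrations in the semistable category.
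Thus the two paths have the same edge vectors, and the polygon is the Minkowski sum of the corresponding segments.
Whether the face is a polygon, a segment, or a point, we conclude that near $\alpha$,
\[f_E=(\text{linear function})+\sum_\beta m_\beta[\br{\,\cdot\,,\beta}]_+ .\]
Here the $m_\beta$ are integers, and the sum is over real Schur roots $\beta\le\udim E$ with $\br{\alpha,\beta}=0$.
These $\beta$ are regular because $\alpha$ is in the interior of $\Omega$.

The integer $m_\beta$ is locally constant on the intersection of $\Omega^\circ$ with the plane $\br{\,\cdot\,,\beta}=0$.
This intersection is convex, so a single such formula holds on all of $\Omega$.
If $E$ is regular, then its own plane meets $\Omega^\circ$ by \eqref{forms}, and the claim gives $m_{\udim E}=1$.
The proposition follows from Proposition~\ref{Fpoly} by triangularity.
\end{proof}

\section{Universal geometric coefficients in rank 3}\label{main sec}
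This section is devoted to the following theorem.

\begin{theorem}\label{rank3}
Every skew-symmetric $3\times3$ exchange matrix has universal geometric coefficients over $\Z$.
\end{theorem}

We keep the notation of Section~\ref{wild sec}.
By Proposition~\ref{hinge}, for $\alpha\in\Omega\cap\Z^3$ we may identify
\[\ev(\alpha)=\Bigl(\alpha,\bigl([\br{\alpha,\beta}]_+\bigr)_{\beta\in\LL}\Bigr)\in\Z^3\times\Z^\LL.\]
Let $\delta_\beta$ be the unit vector at $\beta$, and let $F$ be the group generated by the $\delta_\beta$.
``Almost all'' will mean all but finitely many.

Let $\Lambda_\ep=\{s\in\R:\xi_\ep(s)\in\Lambda\}$.
This set is nonempty, closed, and nowhere dense, and it has no isolated points.
Also, $\Lambda_{-\ep}=\Lambda_\ep+L$.
A \newword{gap} is the closure of a component of $\R\setminus\Lambda_\ep$.
A \newword{block} is either a gap or a point of $\Lambda_\ep$ that lies in no gap.
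For each $\ep$, the blocks partition $\R$, and every open interval adjacent to a block meets $\Lambda_\ep$.
Blocks for different $\ep$ are regarded as distinct.
A one-point block $\{s\}$ is a \newword{cusp} if the ray through $\xi_\ep(s)$ is rational.

For $\beta=(a,b,c)\in\LL$, set $s(\beta)=\frac12\log(a/b)$, and put $\beta$ in $\LL_\ep$ if $c$ has sign $\ep$.
The numbers $s(\beta)$ for $\beta\in\LL_\ep$, counted with multiplicity, accumulate in $\R$ exactly on $\Lambda_\ep$.
For $\alpha\in\Omega$ not proportional to $\xi^\pm$, the function $s\mapsto\br{\alpha,\xi_\ep(s)}$ is strictly increasing with a unique zero $s_\ep(\alpha)$, by \eqref{forms}.
We call $s_+(\alpha)$ and $s_-(\alpha)$ the \newword{cuts} of $\alpha$.
They determine the ray of $\alpha$, so the map $\sigma=(s_+,s_-)$ is a homeomorphism from the rays of $\Omega^\circ$ to a connected open set $O\subseteq\R^2$.
The set $O$ contains the diagonal, which is the image of the vectors with $c=0$.

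For $s\in\R$ and $\alpha\in\Z^3$, define a function on $\LL_\ep$ that equals $\br{\alpha,\beta}$ when $s(\beta)>s$ and is zero otherwise.
Let $R_\ep(s,\alpha)$ be its class modulo finitely supported functions.
For a block $g$, set $R_g(\alpha)=R_\ep(s,\alpha)$, where $s$ is the point of $g$ or any interior point of $g$.
This is well defined and linear in $\alpha$.

\begin{lemma}\label{cuts}
\leavevmode
\begin{enumerate}
\item For nonzero $\alpha\in\Omega\cap\Z^3$, the class of $\bigl([\br{\alpha,\beta}]_+\bigr)_{\beta\in\LL_\ep}$ is $R_\ep(s_\ep(\alpha),\alpha)$.
\item If $s$ is an endpoint of a gap $g$ and the ray through $\xi_\ep(s)$ is rational, then $R_\ep(s,\cdot\,)=R_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a sequence of distinct $\beta=(a,b,c)\in\LL_\ep$.
If $s(\beta)\to\pm\infty$, then $\beta$ tends to the ray through $\xi^\pm$, and $\br{\alpha,\beta}$ eventually has sign $\pm$.
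If $s(\beta)$ is bounded, then $ab\to\infty$.
Since $c^2=ab+1$, the difference $\beta-\sqrt{ab}\,\xi_\ep(s(\beta))$ then tends to zero.
Thus the integer $\br{\alpha,\beta}$ is eventually either zero or of the same sign as $s(\beta)-s_\ep(\alpha)$.
This proves (1).

If (2) fails, then a sequence of distinct roots $\beta\in\LL_\ep$ has $s(\beta)\in g$ and $s(\beta)\to s$.
Let $\xi$ be an integer vector on the ray through $\xi_\ep(s)$, and choose $\xi'$ on the conic with $(\xi,\xi')=-1$.
Write $\beta=r\xi-(\xi,\beta)\xi'+w$ with $w$ orthogonal to $\xi$ and $\xi'$.
Then $r\to\infty$ and $1=q(\beta)\ge r(\xi,\beta)$, so the integer $(\xi,\beta)$ is eventually nonpositive.
Hence the interior of $V_\beta$ does not contain $\xi$, although it contains $\xi_\ep(s(\beta))$.
The arcs $V_\beta$ therefore shrink to $\xi$ from within $g$.
Eventually they contain at most one ray of $\Lambda$, contradicting Lemma~\ref{star}.
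\end{proof}

Call a primitive vector $\alpha\in\Omega\cap\Z^3$ \newword{special} if, for some $\ep$, the cut $s=s_\ep(\alpha)$ lies in $\Lambda_\ep$, the ray through $\xi_\ep(s)$ is irrational, and one of the following holds.
Either $\{s\}$ is a block, or $s$ is an endpoint of a gap $g$ and $R_\ep(s,\alpha)\ne R_g(\alpha)$.
If a primitive vector $\alpha$ is not special, then each of the blocks $g,g'$ containing its cuts is a gap or a cusp.
In that case, Lemma~\ref{cuts} says that modulo $F$,
\begin{equation}\label{Theta}
\ev(\alpha)=\Theta_{g,g'}(\alpha):=\bigl(\alpha,R_g(\alpha),R_{g'}(\alpha)\bigr).
\end{equation}

\begin{lemma}\label{separate}
Suppose the $\alpha_j$ are distinct primitive vectors in $\Omega$ and $\sum_jc_j\ev(\alpha_j)\in F$.
\begin{enumerate}
\item For each $\ep$ and each block $g$, the sum of the $c_j\alpha_j$ with $s_\ep(\alpha_j)\in g$ is zero.
\item If $\alpha_j$ is special, then $c_j=0$.
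\end{enumerate}
\end{lemma}
\begin{proof}
Let $A(s)$ be the sum of the $c_j\alpha_j$ with $s_\ep(\alpha_j)<s$.
By Lemma~\ref{cuts}, $\br{A(s(\beta)),\beta}=0$ for almost all $\beta\in\LL_\ep$.
Suppose $A$ is constant on an open interval that meets $\Lambda_\ep$.
Then its value annihilates infinitely many rays of the conic, so it is zero.
Thus $A$ vanishes immediately to the left and right of each block, which proves (1).

An irrational ray lies in at most one rational plane, so a special $\alpha_j$ is the only primitive vector of $\Omega$ with the cut $s$ in the definition.
If $\{s\}$ is a block, then (2) follows from (1).
Otherwise, $A(s(\beta))=\pm c_j\alpha_j$ for the roots $\beta$ with $s(\beta)$ near $s$ on which $R_\ep(s,\cdot\,)$ and $R_g$ use different formulas.
Infinitely many of these roots have $\br{\alpha_j,\beta}\ne0$, so $c_j=0$.
\end{proof}

Define a bipartite graph $\Gamma$ whose vertices are the gaps.
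A vector $\alpha\in\Omega^\circ$ \newword{realizes} the pair $(g,g')$ if $s_+(\alpha)$ is in the interior of $g$ and $s_-(\alpha)$ is in the interior of $g'$.
The edges of $\Gamma$ are the realized pairs.

\begin{lemma}\label{graph}
The graph $\Gamma$ is connected.
For each $\beta\in\LL$, infinitely many edges are realized by vectors $\alpha$ with $\br{\alpha,\beta}=0$.
\end{lemma}
\begin{proof}
For an open rectangle in $O$, the gaps meeting its two sides span a nonempty complete bipartite subgraph.
Overlapping rectangles give overlapping subgraphs, and every gap occurs because $O$ contains the diagonal.
Since $O$ is connected, so is $\Gamma$.

The plane $\br{\,\cdot\,,\beta}=0$ separates $\xi^+$ from $\xi^-$, so it meets the conic in rays through some $\xi_+(s)$ and $\xi_-(s')$.
By (R4), the integer points of the open chord between them are imaginary Schur roots.
Thus the chord lies in $\Omega$, and since it meets $\Omega^\circ$, it lies in $\Omega^\circ$.
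Both cuts are strictly monotone along the chord, because $\beta$ is not on the conic.
By \eqref{forms}, the cuts of $\xi_+(s)$ are $(s,s+L)$ and the cuts of $\xi_-(s')$ are $(s'+L,s')$.
Thus $s_+$ runs from $s$ to $s'+L$, while $s_-+L$ runs from $s+2L$ to $s'+L$.
Together these ranges cover $[s,s+2L]$, a full period of $\Lambda_+$.
So one cut passes through infinitely many gaps.
While it is in any one of them, the other cut enters the interior of a gap, because $\Lambda$ is nowhere dense.
\end{proof}

\begin{lemma}\label{kink}
Suppose an edge is realized by a vector on the plane $\br{\,\cdot\,,\beta}=0$.
Then there are integer vectors $b_0,b_1,b_2,b_3$ realizing the edge such that $b_1,b_2,b_3$ is a basis of $\Z^3$ and $\ev(b_0)-\delta_\beta$ is an integer combination of $\ev(b_1),\ev(b_2),\ev(b_3)$.
\end{lemma}
\begin{proof}
If $\alpha$ realizes an edge, then $\br{\alpha,\cdot\,}$ does not vanish on $\Lambda$.
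So only finitely many of the planes $\br{\,\cdot\,,\beta'}=0$ meet a small neighborhood of $\alpha$.
Moving $\alpha$ within the plane of $\beta$, we find an open convex cone that realizes the edge and meets the plane of $\beta$ but no other.
In this cone, choose a basis $b_1,b_2,b_3$ with $\br{b_i,\beta}<0$ and a vector $b_0$ with $\br{b_0,\beta}=1$.
If $b_0=\sum m_ib_i$, then $\ev(b_0)-\sum m_i\ev(b_i)=\delta_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank3}]
Reducible matrices and matrices of finite type are covered by \cite{universal}, affine type by \cite[Theorem~4.1]{RS}, and cluster-cyclic type by Theorem~\ref{cyclic}.
After mutation, we may therefore assume that $Q$ is as in Section~\ref{wild sec}.
By Proposition~\ref{split}, it is enough to find a basis of $M_\Omega$ consisting of evaluations.

We construct a spanning tree $T$ of $\Gamma$ and an injection $\beta\mapsto e_\beta$ from $\LL$ to the edges of $T$, such that $e_\beta$ is realized on the plane of $\beta$.
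Enumerate $\LL$ and the gaps, and grow a finite forest by alternating two steps.
For the next $\beta$, use Lemma~\ref{graph} to add an edge $e_\beta$ with an endpoint outside the current forest.
For the next gap, extend the current forest to a finite tree containing that gap.

Our basis consists of the following vectors.
\begin{enumerate}
\item For each edge $e_\beta$, the four vectors of Lemma~\ref{kink}.
\item For each other edge of $T$, a basis of $\Z^3$ whose members realize that edge.
\item For each cusp $g=\{s\}$, a basis of the lattice $L_g=\{\alpha\in\Z^3:\br{\alpha,\xi_\ep(s)}=0\}$, chosen in $\Omega^\circ$ so that the other cuts of both vectors are interior to a single gap $g^*$.
\item All special vectors.
\end{enumerate}
The choice in (3) is possible because $O$ is open and contains the diagonal.
For each $\beta$, we may replace $\ev(b_0)$ by $\delta_\beta$ without affecting independence or span.
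Thus the span contains $F$, and it suffices to show that the remaining vectors form a basis of $M_\Omega/F$.

Consider a relation among them modulo $F$.
By Lemma~\ref{separate}(2), the special vectors have coefficient zero.
By Lemma~\ref{separate}(1) applied to the cusps, so do the vectors in (3).
For each edge $e$ of $T$, let $w_e\in\Z^3$ be the sum of the terms involving its three vectors.
Applied to a gap $g$, Lemma~\ref{separate}(1) gives $\sum_{e\ni g}w_e=0$.
Every nonempty finite set of edges of a tree has a leaf, so all $w_e$ are zero, and the relation is trivial.

It remains to show that the span contains $\Theta_{g,g'}(\alpha)$ in the situation of \eqref{Theta}.
It contains $\Theta_{g,g'}(\Z^3)$ when $(g,g')$ is an edge of $T$.
For arbitrary gaps $g$ and $g'$ on the two sides, $\Theta_{g,g'}$ is the alternating sum of these maps along the path in $T$ from $g$ to $g'$.
If $g$ is a cusp, say with $\ep=+1$, then the span contains $\Theta_{g,g^*}(L_g)$.
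For any gap $g_0$ on the same side as $g$, we have
\[\Theta_{g,g'}=\Theta_{g,g^*}-\Theta_{g_0,g^*}+\Theta_{g_0,g'}.\]
This replaces the cusp $g$ by a gap, and a cusp $g'$ is treated in the same way.
\end{proof}

\section{Cone bases in infinite mutation-type}
The basis just constructed discards the cycles of $\Gamma$.
We now show that these cycles obstruct cone bases, and that the obstruction persists in every higher rank.

\begin{theorem}\label{cone}
Suppose $B$ is the exchange matrix of a connected quiver of infinite mutation-type.
If $B$ is $3\times3$ and cluster-cyclic, then $\Z^B$ and $\Q^B$ have cone bases.
In every other case, $R^B$ has no cone basis for any $R$.
\end{theorem}

An \newword{obstruction} for $B$ is a function $\phi:\R^n\to\R$ that is linear on every $B$-cone, together with a coherent relation $\sum c_jv_j$ over $\Z$ such that $\sum c_j\phi(v_j)\ne0$.

\begin{lemma}\label{obstruct}
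If $B$ has an obstruction, then $R^B$ has no cone basis.
\end{lemma}
\begin{proof}
Suppose there is a cone basis, and write each $v_j$ as a combination of basis vectors lying in a $B$-cone that contains $v_j$.
These expressions are coherent and are respected by $\phi$.
Substituting them into $\sum c_jv_j$ gives a coherent relation among basis vectors, which must be trivial.
Thus $\sum c_j\phi(v_j)=0$.
\end{proof}

\begin{proposition}\label{grid}
If $Q$ is as in Section~\ref{wild sec}, then $B$ has an obstruction.
\end{proposition}
\begin{proof}
Choose $s<s''$ in $\Lambda_+$ with $s''-s<L$, and set $s'=s''-L\in\Lambda_-$.
The chord from $\xi_+(s)$ to $\xi_-(s-L)$ crosses the chord from $\xi_+(s'-L)$ to $\xi_-(s')$.
All four endpoints are in $\Lambda\subseteq\Omega$, so the crossing is in $\Omega^\circ$, and its cuts are $(s,s')$.
Each side of a small rectangle in $O$ around $(s,s')$ contains infinitely many gaps.
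Choose distinct gaps $g,g_1$ in the first side and $g',g_1'$ in the second.

Let $K$ be the closed cone $\sigma^{-1}(g\times g')\cup\{0\}$.
We claim that a $B$-cone containing a nonzero point $\alpha\in K$ is contained in $K$.
If not, it contains a point $\alpha'\in\Omega^\circ\setminus K$.
For some $\ep$, a point of $\Lambda_\ep$ lies strictly between $s_\ep(\alpha)$ and $s_\ep(\alpha')$.
Then $\br{\alpha,\beta}$ and $\br{\alpha',\beta}$ have opposite signs for some $\beta\in\LL$.
By Proposition~\ref{hinge}, some function in $\HH_B$ is not linear between $\alpha$ and $\alpha'$, a contradiction.

Choose $w\in\Z^3$ and a linear function $\ell$ with $\ell(w)\ne0$.
Let $\phi$ equal $\ell$ on $K$ and $0$ elsewhere.
By the claim, $\phi$ is linear on every $B$-cone.
For each of the four edges joining $g,g_1$ to $g',g_1'$, choose a basis of $\Z^3$ realizing that edge, and expand $w$ in it.
Since
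\[\Theta_{g,g'}-\Theta_{g_1,g'}+\Theta_{g_1,g_1'}-\Theta_{g,g_1'}=0,\]
the alternating sum of the four expansions has evaluation in $F$.
By Lemmas~\ref{graph} and~\ref{kink}, every $\delta_\beta$ is an integer combination of evaluations at vectors outside $K$.
Subtracting such combinations gives a coherent relation on which $\phi$ has total value $\ell(w)$.
\end{proof}

\begin{proposition}\label{lift}
Suppose $B$ is skew-symmetric and $B_J$ is an acyclic principal submatrix.
If $B_J$ has an obstruction, then so does $B$.
\end{proposition}
\begin{proof}
Let $\phi$ and $\sum c_jv_j$ be an obstruction for $B_J$.
For $v\in\Z^J$, let $(v,N)$ be the vector with all coordinates outside $J$ equal to $N$.
Deleting those coordinates commutes with mutations in $J$, so it takes each $B$-cone into a $B_J$-cone.
Composing $\phi$ with this projection gives a function that is linear on $B$-cones.
It is therefore enough to show that
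\begin{equation}\label{lifted}
\sum_jc_j(v_j,N)-\Bigl(\sum_jc_j\Bigr)(0,N)
\end{equation}
is $B$-coherent for large $N$.

Let $E$ be the module associated to a cluster variable, and let $E_J$ be its largest submodule supported on $J$.
Let $p$ be the number of paths in $Q$ that start in $J$ and stay in $J$ except for their final vertex, which is outside $J$.
This number is finite because $B_J$ is acyclic.
For $U\subseteq E$, the submodule $U\cap E_J$ is the common kernel of these paths on $\bigoplus_{i\in J}U_i$.
Its codimension there is at most $p\sum_{l\notin J}\dim U_l$.
Hence
\[f_E(v,N)=f_{E_J}(v)\qquad\text{whenever }N\ge p\max_i|v_i|,\]
and this bound does not depend on $E$.

The $E$-invariant of $E$ vanishes \cite[Corollary~7.2]{DWZ}.
Thus $\Hom(\tau^{-1}E,E)=0$ over every sufficiently large finite-dimensional truncation of the Jacobian algebra \cite[Section~3]{CLS}.
The Auslander--Reiten formula gives $\Ext^1(E_J,E)=0$.
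Since $\Hom(E_J,E/E_J)=0$, it follows that $\Ext^1(E_J,E_J)=0$.
The full subquiver on $J$ is acyclic, so all of its representations satisfy the Jacobian relations.
Therefore $E_J$ is a rigid representation of that subquiver, and $f_{E_J}\in\HH_{B_J}$ by Proposition~\ref{Fpoly}.
For large $N$, then, every $f_E$ respects \eqref{lifted}.
So does every linear function, and Proposition~\ref{Fpoly} shows that \eqref{lifted} is coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
The first assertion is contained in Theorem~\ref{cyclic}.
Matrices of size at most $2$, of finite type, or of affine type are of finite mutation-type.
Thus if $B$ is $3\times3$ and not cluster-cyclic, then it is mutation-equivalent to a matrix as in Proposition~\ref{grid}, and Lemma~\ref{obstruct} applies.

Suppose the quiver has at least four vertices.
By \cite[Theorem~3.2]{Warkentin}, it is mutation-equivalent to a fork.
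In a fork, every two vertices are joined by at least two arrows, and there is a vertex whose deletion leaves an acyclic quiver.
Any three of the remaining vertices span a quiver as in Section~\ref{wild sec}.
Now apply Propositions~\ref{grid} and~\ref{lift} and Lemma~\ref{obstruct}.
\end{proof}

\begin{remark}
Theorems~\ref{stable} and~\ref{cone} constrain both possible answers to the existence question for irreducible matrices.
A counterexample would cease to be one after taking a direct sum with any matrix of infinite type.
On the other hand, a construction for quivers of infinite mutation-type with at least four vertices cannot proceed one cone at a time.
The restriction to rank $3$ in Theorem~\ref{rank3} is used in Proposition~\ref{hinge}, whose proof depends on the fact that no wall ends inside $\Omega$.
\end{remark}

\end{document}
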